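\documentclass[11pt]{article}
\usepackage{amsmath}

\title{A Short Proof of Throughput-Competitiveness\\ for Cooperative Collects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\done}{done}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\PL}{PL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}
 \item[\hspace{\labelsep}{\bf Proof:}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aspnes and Waarts that an
$n$-process collect algorithm with \emph{private latency} $O(n)$ and
\emph{collective latency} $L$ is $O(\sqrt{L})$-throughput-competitive.
The proof cuts the schedule into windows of equal length and sorts the
steps into two kinds, according to whether a step lies in the window
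where its collect began. Each kind is counted directly. No progress
measure is needed, nor any case analysis of overlapping collects.

In particular, for any private latency $P$ we obtain the ratio
$2\sqrt{LP/(n-1)}+1$, with the same additive constant as the original
proof.
\end{abstract}

\section{Introduction}

Competitive analysis, introduced by Sleator and Tarjan~\cite{ST},
judges an algorithm by how well it does compared with the best
algorithm for the same circumstances. In an asynchronous system these
circumstances include the order in which processes take steps. Aspnes
and Waarts~\cite{AW} proposed fixing this order and comparing the
numbers of tasks completed. The resulting measure, \emph{competitive
throughput}, passes from a subroutine to the algorithms that call it
by a short calculation. The substantial part of their theory is the
theorem that supplies a competitive subroutine to start from. Our aim
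is to give a simpler proof of that theorem.

We first recall the problem and the theorem
(Section~\ref{sec-intro-collect}), and then compare the old and new
arguments and outline the paper (Section~\ref{sec-approach}).

\subsection{Cooperative collect}
\label{sec-intro-collect}

In the \emph{cooperative collect} problem of Saks, Shavit, and
Woll~\cite{SSW}, each of $n$ processes owns a value, and processes
repeatedly need up-to-date copies of all the values. A process running
alone must make $n-1$ reads, but concurrent processes can save work by
passing along what they have read. Ajtai, Aspnes, Dwork, and
Waarts~\cite{AADW} measured the saving by the \emph{collective
latency}, which bounds the work remaining in all collects under way at
any one moment. The \emph{private latency} bounds the work in a single
collect.

Aspnes and Waarts proved that private latency $O(n)$ and collective
latency $L$ imply competitive throughput
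$O(\sqrt L)$~\cite[Theorem~9]{AW}.\footnote{Statement numbers refer to
the arXiv version.} Their competitive algorithms for collects, atomic
snapshots, and bounded round numbers all rest on this theorem.

\subsection{Our approach}
\label{sec-approach}

The proof in~\cite{AW} gives each process a progress measure, a
weighted sum of its own steps and of certain ``useful'' and
``extraneous'' steps of other processes. It then proceeds through four
lemmas. The first converts progress into completed collects. The
second shows, by cases on how two collects overlap, that $m$ active
processes contribute $\binom m2$ useful or extraneous steps. The third
limits what the competing algorithm, or \emph{champion}, can finish in
$n-1$ steps. The fourth combines these estimates and minimizes over
$m$.

We keep only the third lemma, which we reprove, and replace the other
three by one count. The idea is to use intervals much longer than $n$.
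Suppose that collects take about $n$ steps, and consider a window of
about $wn$ steps. On average, the algorithm starts about $w$ collects
in such a window. Using the steps that any one of them occupies in the
window, the champion can finish at most about $w$ collects. All other
steps in the window belong to collects that were already under way, so
there are at most $L$ of them, and we can afford to let the champion
finish a collect at \emph{every one}. The ratio is about $(w^2+L)/w$,
and we take $w\approx\sqrt L$.

Sections~\ref{sec-model} and~\ref{sec-throughput} give the
definitions. Section~\ref{sec-collects} treats collects, with the
entire proof in Section~\ref{sec-proof}. Section~\ref{sec-applications}
recalls how the theorem is applied, and Section~\ref{sec-conclusions}
discusses related work.

\section{Model}
\label{sec-model}

We work in the model of~\cite{AW}. There are $n\ge2$ processes, which
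communicate through atomic registers. Anyone may read a register, but
only its owner may write it. A \emph{step} is one read or one write. A
\emph{schedule} of length $t$ lists the process that takes a step at
each of the times $1,\dots,t$.

An algorithm implements an \emph{object} by performing \emph{tasks} on
it. Each process draws its tasks, one at a time, from an inexhaustible
\emph{request sequence}.\footnote{A process does not see a request
before it takes up that task. The proof of Lemma~7 in~\cite{AW} relies
on this in the same way as we do, by giving a process a new value to
write in the middle of an execution.} Processes are never idle, so
every step belongs to exactly one task. A task \emph{starts} at its
first step, is \emph{completed} at its last, and is \emph{in progress}
from the one through the other. Algorithms are
\emph{wait-free}~\cite{Herlihy}: a process that keeps taking steps
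completes its task, whatever the others do. A \emph{correct} algorithm
meets the specification of its object for all schedules and all
request sequences.

\section{Competitive throughput}
\label{sec-throughput}

Write $\done(A,\sigma,R)$ for the number of tasks that algorithm $A$
completes on schedule $\sigma$ with request sequences $R$. For an
object $T$, put
\[
\opt_T(\sigma)=\max_{A^*,R^*}\done(A^*,\sigma,R^*),
\]
the maximum being over correct implementations $A^*$ of $T$ and request
sequences $R^*$ for $T$. Thus the champion $A^*$ and its requests may
be tailored to $\sigma$, although $A^*$ must be correct on other
schedules too. We omit the subscript when $T$ is clear.

\begin{definition}[\cite{AW}]
An implementation $A$ of $T$ is \emph{$k$-throughput-competitive} if,
for some $c$ independent of $\sigma$ and $R$, we always have
\[
\done(A,\sigma,R)+c\ge\frac1k\opt_T(\sigma).
\]
\end{definition}

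\section{Cooperative collects}
\label{sec-collects}

We now specify the object and the two latencies, and prove the
theorem.

\subsection{The write-collect object}

The \emph{write-collect object} holds one value for each process. A
\emph{collect} returns all $n$ values, and a \emph{write-collect} does
the same after replacing the caller's value. Returned values must be
fresh. We need only the following consequence of the specification
in~\cite{AW}:
\begin{quote}
If $q$ finishes writing a value before a task of $p$ starts, and takes
no further step until that task is completed, then the task returns
this value for $q$.
\end{quote}

The \emph{private latency} $\PL(A)$ is the maximum number of steps in
one task of $A$. The \emph{collective latency} $\CL(A)$ is the maximum,
over all executions and all times $s$, of the total number of steps
taken at times $s,s+1,\dots$ by the tasks in progress at time $s$.

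\subsection{Proving throughput-competitiveness}
\label{sec-proof}

We start with the champion, which cannot have one process complete two
tasks in quick succession. This fact and its proof are due to Aspnes
and Waarts~\cite[Lemma~7]{AW}.

\begin{lemma}
\label{lem-gap}
If a process $p$ completes tasks at times $a<b$ in an execution of a
correct collect algorithm, then $b-a\ge n-1$.
\end{lemma}
\begin{proof}
Otherwise there are at most $n-2$ reads during $(a,b]$, so some process
$q\ne p$ has none of its registers read in that interval. Let $v$ be
the value that $p$ returns for $q$ at time $b$.

Build a second execution as follows. After the first $a$ steps, run
$q$ alone until it has completed its pending task, if any, and has then
finished writing a value $v'\ne v$. Next run the steps of $(a,b]$,
omitting those of $q$. Since $q$ writes only its own registers, and
these steps read none of them, the other processes behave as before.
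So $p$ returns $v$ from a task that is required to return $v'$, a
contradiction.
\end{proof}

The theorem now follows by counting.

\begin{theorem}
\label{thm-main}
Let $A$ be a collect algorithm with finite latencies $P=\PL(A)$ and
$L=\CL(A)$, and let $x=\sqrt{LP/(n-1)}$. Then for all $\sigma$ and $R$,
\[
\opt(\sigma)\le(2x+1)\bigl(\done(A,\sigma,R)+n\bigr).
\]
In particular, if $\PL(A)=O(n)$, then $A$ is
$O\bigl(\sqrt{\CL(A)}\bigr)$-throughput-competitive.
\end{theorem}
\begin{proof}
Let $\sigma$ have length $t$, and let $N$ be the number of tasks that
$A$ starts. Each task has at most $P$ steps and each process leaves at
most one task unfinished, so
\[
t\le PN \qquad\text{and}\qquad N\le\done(A,\sigma,R)+n.
\]

Run an optimal champion on $\sigma$, and \emph{mark} a step of $A$ if
the champion completes a task at the same time. There are
$\opt(\sigma)$ marked steps. The two executions share a schedule, so by
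Lemma~\ref{lem-gap} the marked steps of any one process are at least
$n-1$ apart.

Let $w=\lceil x\rceil$, and cut the schedule into \emph{windows} of
$w(n-1)$ steps, the last possibly shorter. Call a step of $A$
\emph{early} if it lies in the window where its task started, and
\emph{late} otherwise.
\begin{enumerate}
\item \emph{Each task has at most $w$ marked early steps.} They are
steps of one process in one window, and they are at least $n-1$ apart.
\item \emph{Each window has at most $L$ late steps.} They all belong to
tasks in progress at the first time in the window.
\end{enumerate}
The first window has no late steps, and there are at most $t/(w(n-1))$
other windows. Hence
\[
\opt(\sigma)\le wN+\frac{Lt}{w(n-1)}
\le\Bigl(w+\frac{x^2}{w}\Bigr)N\le(2x+1)N.
\]
\end{proof}

\subsection{The leading constant}

Theorem~\ref{thm-main} contains all of \cite[Theorem~9]{AW}. The
explicit estimate behind that theorem~\cite[Lemma~8]{AW} corresponds to
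a ratio slightly above $\sqrt{2x^2+4P}$, so one may ask whether the
shorter argument has to lose a factor of $\sqrt2$. It does not: we can
replace $2x+1$ by $\sqrt2\,x+1$ by averaging over the position of the
windows.

Take $w=\lceil\sqrt2\,x\rceil$, and begin a new window at each time in
$\{2,\dots,t\}$ that lies in a uniformly random residue class modulo
$w(n-1)$. The expected number of late steps is at most
$Lt/(w(n-1))\le x^2N/w$. Number the marked steps of a task
$0,1,2,\dots$ in order. Step $i$ comes at least $i(n-1)$ time units
after the task starts, so it is early with probability at most
$\max(0,1-i/w)$. These bounds sum to $(w+1)/2$, and taking expectations
gives
\[
\opt(\sigma)\le\Bigl(\frac{w+1}{2}+\frac{x^2}{w}\Bigr)N
\le(\sqrt2\,x+1)N.
\]

\section{Applications}
\label{sec-applications}

The consequences drawn in~\cite{AW} follow unchanged. We recall them
for completeness; the statements and arguments in this section are
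those of Aspnes and Waarts.

\subsection{Composition of competitive algorithms}

Let $A$ implement an object $T$ by calls to an object $U$, and let
$A\circ B$ be the result of serving these calls with an implementation
$B$ of $U$. Write $R_A$ for the requests passed to $B$, and put
$\rho=\opt_T(\sigma)/\opt_U(\sigma)$. The composition
theorem~\cite[Theorem~4]{AW} makes three assumptions, in which we may
take the constants $c_A,c_B,c_T$ to be nonnegative:
\begin{enumerate}
\item $A$ is $k$-throughput-competitive \emph{relative to} $U$, meaning
that $\done(A\circ B,\sigma,R)+c_A\ge(\rho/k)\done(B,\sigma,R_A)$
whenever $\rho$ is defined;
\item $B$ is $l$-throughput-competitive, with additive constant $c_B$;
\item $T$ is \emph{feasible relative to} $U$, meaning that
$\opt_T(\sigma)\le c_T\opt_U(\sigma)$ for all $\sigma$.
\end{enumerate}
It concludes that $A\circ B$ is $kl$-throughput-competitive. Indeed, if
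$\opt_U(\sigma)=0$ then $\opt_T(\sigma)=0$ and there is nothing to
prove. Otherwise the three assumptions, used in order, give
\[
\done(A\circ B,\sigma,R)+c_A
\ge\frac{\rho}{k}\Bigl(\frac{\opt_U(\sigma)}{l}-c_B\Bigr)
\ge\frac{\opt_T(\sigma)}{kl}-\frac{c_Bc_T}{k}.
\]

\subsection{Collects, snapshots, and round numbers}

The collect algorithm of Ajtai et al.~\cite{AADW} has private latency
at most $2n$ and collective latency $O(n^{3/2}\log^2n)$. Each of its
collects opens with a write, which can also carry the caller's new
value. By Theorem~\ref{thm-main}, it is an
$O(n^{3/4}\log n)$-throughput-competitive implementation of the
write-collect object $U$.

The snapshot algorithm of Attiya and Rachman~\cite{AR} performs a
combined update and scan with $O(\log n)$ write-collects. The bounded
round numbers of Dwork, Herlihy, and Waarts~\cite{DHW} need $O(1)$
write-collects to advance a round and read the other round numbers. As
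observed in~\cite[Section~6]{AW}, both tasks contain a collect, so
$\opt_T(\sigma)\le\opt_U(\sigma)$, and the first assumption above holds
with $k=O(\log n)$ and $k=O(1)$, respectively. Composition gives the
ratios $O(n^{3/4}\log^2n)$ and $O(n^{3/4}\log n)$.

\section{Conclusions}
\label{sec-conclusions}

We have derived the throughput bound of Aspnes and Waarts from one
partition of the schedule. The square root comes from balancing two
costs. Long windows let the champion complete more tasks for each task
the algorithm starts, while short windows make us pay the collective
latency more often.

\subsection{Related work}

The closest work is~\cite{AW}, to which the theorem, the model, and
Lemma~\ref{lem-gap} belong. The idea of paying one collective latency
for each interval of a schedule goes back to the analysis of
competitive latency by Ajtai et al.~\cite{AADW}. Averaging over shifts
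of a partition is a standard device; see, for example, Hochbaum and
Maass~\cite{HM}. Our contribution is the count of early and late steps
in long windows, which we have not seen used for this theorem.

Aspnes and Hurwood~\cite{AH} extended the theorem to a randomized
algorithm, obtaining the ratio $O(n^{1/2}\log^{3/2}n)$ against a
content-oblivious adversary. Aspnes~\cite{Survey} surveys the area, and
Boyar, Ellen, and Larsen~\cite{BEL} give a more recent comparison of
its models.

\subsection{Improved collect algorithms}

Aspnes and Waarts also proved, by a separate argument that we neither
use nor revisit, that every deterministic collect algorithm has ratio
$\Omega(\sqrt n)$~\cite[Theorem~10]{AW}. Our proof does not narrow the
gap between this bound and $O(n^{3/4}\log n)$. It does show that an
algorithm aiming to do so needs only amortized guarantees, since the
count uses just the average number of steps per task and the average
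number of late steps per window.

\end{document}
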